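\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lm}{\mathcal L}
\newcommand{\hf}{\mathcal H^f}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title[Hausdorff measure in weighted approximation]{A short proof of the
zero-full law for Hausdorff measure in weighted Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. He obtained a zero-full law for the Hausdorff measure of weighted
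approximable matrices from the `balls-to-open sets' mass transference principle
and several Khintchine--Groshev type theorems. We give a short proof that uses
only textbook facts. The mass transference principle is replaced by one
application of Baire's theorem to the complement of a cover, followed by
Lebesgue differentiation. No Cantor set is constructed, and the monotonic and
non-monotonic cases are settled by the same second moment computation.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Fix positive integers $n$ and $m$, and put $d=nm$. We write points of $\R^d$ as
$\bx=(\bx_1,\dots,\bx_m)$ with columns $\bx_j\in\R^n$. The supremum norm is
denoted by $|\cdot|$ and the distance to $\Z$ by $\|\cdot\|$. To a tuple
$\Psi=(\psi_1,\dots,\psi_m)$ of functions $\Z^n\to\R_{\ge0}$ we attach the set
\[W(n,m;\Psi):=\big\{\bx\in[0,1]^{d}:\|\bq\bx_j\|<\psi_j(\bq)\ (1\le j\le m)
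\text{ for infinitely many }\bq\in\Z^n\big\}.\]
A function $\psi$ of $\bq$ is \emph{univariable} if it depends only on $|\bq|$.
It is \emph{non-increasing} if $\psi(\bq)\ge\psi(\bq')$ as soon as
$|q_\ell|\le|q'_\ell|$ for all $\ell$. Lebesgue measure in dimension $k$ is
$\lm^k$, and the constants implied by $\ll$ and $\gg$ depend only on $n$ and $m$.

\subsection{The zero-full law}
A \emph{dimension function} is a continuous non-decreasing function $f$ on
$(0,\infty)$ which tends to $0$ at $0$. We write $f\preceq s$ if $f(r)/r^s$ is
non-increasing, and $s\preceq f$ if it is non-decreasing. If $f\preceq s$ and
$f(r)/r^s\to\infty$ as $r\to0$, we write $f\prec s$.

When the $\psi_j$ coincide, the Lebesgue and Hausdorff theories of $W(n,m;\Psi)$
go back to Khintchine \cite{Kh24} and Jarn\'ik \cite{Ja31}. The mass transference
principle of Beresnevich and Velani \cite{BV06}, in the form given by Allen and
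Beresnevich \cite{AB18}, derives the second theory from the first. For distinct
$\psi_j$, the Hausdorff dimension was found in various degrees of generality by
Rynne \cite{Ry98}, Wang and Wu \cite{WW21}, and Li, Liao, Velani, Wang and Zorin
\cite{LLVWZ}, among others. The Hausdorff $f$-measure $\hf$ was determined by He.

\begin{thm}[{\cite[Theorem 1.6]{He25}}]\label{t:main}
Let $f\prec nm$ be a dimension function with $(nm-a)\preceq f\preceq(nm-a+1)$
for an integer $1\le a\le m$. Let $\Psi$ be bounded, and suppose that either
\begin{enumerate}
\item $n\ge2$ and every $\psi_j$ is univariable, or
\item every $\psi_j$ is non-increasing.
\end{enumerate}
For $\bq\ne0$ put $r_j=r_j(\bq):=\psi_j(\bq)/|\bq|$ and
\begin{equation}\label{eq:t}
t_\bq:=\min_{1\le i\le m}\bigg\{f(r_i)\,r_i^{(1-n)m}
\prod_{j:\,r_j>r_i}\frac{r_j}{r_i}\bigg\},
\end{equation}
with $t_\bq:=0$ if some $r_j$ vanishes. Then
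\[\hf\big(W(n,m;\Psi)\big)=\begin{dcases}
0&\text{if }\sum_{\bq\ne0}t_\bq|\bq|^m<\infty,\\
\hf([0,1]^{nm})=\infty&\text{if }\sum_{\bq\ne0}t_\bq|\bq|^m=\infty.
\end{dcases}\]
\end{thm}

\begin{rem}
We have spelled out two conventions which are not stated in \cite{He25}. First,
if some $r_j$ vanishes, then \eqref{eq:t} is undefined and $\bq$ contributes
nothing to $W(n,m;\Psi)$. Second, $\Psi$ is bounded. This is automatic under
(2). It excludes no set under (1), because replacing $\psi_j$ by
$\min\{\psi_j,1\}$ does not change $W(n,m;\Psi)$. Without such a truncation the
criterion is false. Indeed, take $n=m=2$, $f(r)=r^{7/2}$ and
$\psi_2(\bq)=|\bq|^{-7}$. The choices $\psi_1(\bq)=1$ and $\psi_1(\bq)=|\bq|$
define the same set, but they give the convergent series $\sum|\bq|^{-3}$ and
the divergent series $\sum|\bq|^{-2}$, respectively.
\end{rem}

\subsection{The method and earlier work}
The proof in \cite{He25} rests on the `balls-to-open sets' mass transference
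principle of Koivusalo and Rams \cite{KR21} and Zhong \cite{Zh21}, together with
a formula for the Hausdorff content of a hyperrectangle. The full measure
hypothesis of that principle is verified in case (1) by the theorems of Schmidt
\cite{Sc60} and of Hussain and Yusupova \cite{HY14}. In case (2) it is verified
by a further Khintchine--Groshev type theorem, whose proof uses Li's zero-one law
\cite{Li13} and lemmas from \cite{BV10,Ga62}.

We assume none of these results. Besides Baire's theorem and basic measure
theory, we use three standard facts.
\begin{itemize}
\item[(F1)] If $\nu$ is a finite Borel measure on $\R^d$ which is singular with
respect to $\lm^d$, then $\nu(B(\bx,r))=o(r^d)$ as $r\to0$ for $\lm^d$-almost
every $\bx$ \cite[Chapter 7]{Ru87}.
\item[(F2)] The map $\bx\mapsto2\bx$ on $\T^d=\R^d/\Z^d$ preserves $\lm^d$ and is
ergodic \cite[Chapter 1]{Wa82}.
\item[(F3)] Euler's function satisfies $\sum_{b\le B}\varphi(b)\gg B^2$ for
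$B\ge1$ \cite[Theorem 330]{HW}.
\end{itemize}

The main simplification is Lemma \ref{l:baire}. Rather than build a large subset
of the $\limsup$ set, we suppose that it has a cover of finite $f$-cost and
examine a typical point \emph{outside} this cover. Other approaches to mass
transference are due to Hussain and Simmons \cite{HS19}, Eriksson-Bique
\cite{Er22} and He \cite{He24}. The last two are the closest to ours: they pass
from lower bounds for the Hausdorff content of open sets to lower bounds for a
$\limsup$ set. Covering only up to a null set is the idea behind Daviaud's
essential content \cite{Da22}. To our knowledge, the Baire category argument
given here is new.

The other ideas are adapted from earlier work. The enlargement of $\Psi$ in
Section \ref{ss:div} is, up to a truncation, that of \cite{He25}. We obtain it
from a single equation, with no ordering of the $\psi_j$ and no case analysis.
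Section \ref{s:Leb} follows the classical method of Duffin and Schaeffer
\cite{DS41}, with coprimality imposed on each linear form as in \cite{He25}, and
ends with an invariance argument in the tradition of Cassels \cite{Ca50} and
Gallagher \cite{Ga61}.

\subsection{Structure of the paper}
Section \ref{s:Haus} contains the Baire category lemma, and Section \ref{s:Leb}
the Lebesgue measure statement. Theorem \ref{t:main} is deduced in
Section \ref{s:main}.

\section{Hausdorff measure and Baire category}\label{s:Haus}
All balls are open and taken in the supremum norm. We define $\hf(E)$ as the
limit, as $\eta\to0$, of the infimum of $\sum_if(s_i)$ over all countable covers
of $E$ by balls of radii $s_i\le\eta$. If $f\prec d$, then $f(cr)\le c^df(r)$
for $c\ge1$. Thus using diameters or another norm changes $\hf$ by a bounded
factor, which does not affect Theorem \ref{t:main}. We say that a family of
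balls \emph{almost covers} a set if it covers all of it except an $\lm^d$-null
subset.

\begin{lem}\label{l:baire}
Let $f\prec d$, let $U_1,U_2,\dots\subset\R^d$ be open, and suppose that
$W=[0,1]^d\cap\bigcap_NU_N$ satisfies $\hf(W)<\infty$. Then there are an index
$N$ and a set $G\subset[0,1]^d$ with $\lm^d(G)>0$ such that the following holds
for each $\bx\in G$. For all small $r>0$, the set $U_N\cap B(\bx,r)$ is almost
covered by balls of radii $s_i<r$ with
\[\sum_if(s_i)=o(r^d)\qquad(r\to0).\]
\end{lem}
\begin{proof}
Since $\hf(W)<\infty$ and $s^d/f(s)\to0$ as $s\to0$, we can cover $W$ by balls
$B_i=B(\bz_i,s_i)$ with $\sum f(s_i)<\infty$ and $\sum\lm^d(B_i)<1$. The compact
set $F=[0,1]^d\setminus\bigcup B_i$ has positive measure. Let $K\subset F$ be
the support of $\lm^d|_F$. Then $F\setminus K$ is null, and an open set that
meets $K$ does so in positive measure.

As $K\cap W=\emptyset$, the closed sets $K\setminus U_N$ cover $K$. By Baire's
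theorem there are $N$ and an open set $V$ with
\[K\cap V\ne\emptyset\quad\text{and}\quad K\cap V\cap U_N=\emptyset.\]
We have $\lm^d(K\cap V)>0$, so we may replace $V$ by $V\cap(0,1)^d$. A point of
$U_N\cap V$ which lies in no $B_i$ now belongs to $F\setminus K$. Hence the
$B_i$ almost cover $U_N\cap V$.

Consider the finite atomic measure $\nu=\sum f(s_i)\delta_{\bz_i}$. Let $G$
consist of the points $\bx\in K\cap V$ which lie on the boundary of no $B_i$,
lie in only finitely many of the balls $B(\bz_i,2s_i)$, and satisfy
$\nu(B(\bx,r))=o(r^d)$. By the Borel--Cantelli lemma and (F1), almost every
point of $K\cap V$ is in $G$.

Let $\bx\in G$, and note that $\bx$ has positive distance from each $B_i$. For
small $r$, the ball $B(\bx,r)$ is therefore contained in $V$ and misses the
finitely many $B_i$ with $|\bx-\bz_i|<2s_i$. So any $B_i$ meeting $B(\bx,r)$ has
$2s_i\le|\bx-\bz_i|<r+s_i$, which gives $s_i<r$ and $\bz_i\in B(\bx,2r)$. These
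$B_i$ almost cover $U_N\cap B(\bx,r)$, and the sum of $f(s_i)$ over them is at
most $\nu(B(\bx,2r))=o(r^d)$.
\end{proof}

\section{Lebesgue measure of $W(n,m;\Theta)$}\label{s:Leb}
In this section we work on tori. Write a non-zero $\bq\in\Z_{\ge0}^n$ as
$\bq=g\bu$ with $g=\gcd(\bq)$. For $0\le\delta\le1/2$, set
\[A(\bq,\delta):=\big\{\by\in\T^n:\|\bu\by-p/g\|<\delta/g
\text{ for some $p\in\Z$ coprime to $g$}\big\}.\]
On this set $\|\bq\by\|<\delta$. A continuous surjective homomorphism of tori,
such as $\by\mapsto\bu\by$, preserves Lebesgue measure, so
\begin{equation}\label{eq:meas}
\lm^n\big(A(\bq,\delta)\big)=2\delta\,\varphi(g)/g.
\end{equation}
The next estimate is classical \cite{DS41,BV10}, and we include its proof.

\begin{lem}\label{l:overlap}
For distinct non-zero $\bq,\bq'\in\Z_{\ge0}^n$ and $0\le\delta,\delta'\le1/2$,
\[\lm^n\big(A(\bq,\delta)\cap A(\bq',\delta')\big)\le8\delta\delta'.\]
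\end{lem}
\begin{proof}
Write $\bq=g\bu$ and $\bq'=g'\bu'$ as above. If $\bu\ne\bu'$, these two vectors
are linearly independent. Then $\by\mapsto(\bu\by,\bu'\by)$ maps onto $\T^2$,
the two sets are independent, and \eqref{eq:meas} gives the bound.

If $\bu=\bu'$, then $g\ne g'$. We must intersect, in $\T$, the arcs of radius
$\delta/g$ about the reduced fractions $p/g$ with the arcs of radius
$\delta'/g'$ about the reduced fractions $p'/g'$. Say $\delta/g\ge\delta'/g'$.
Two such arcs meet only if $0<\|p/g-p'/g'\|<2\delta/g$. With
$L=\operatorname{lcm}(g,g')$, the map $(p,p')\mapsto p/g-p'/g'$ is a
homomorphism of $\Z/g\Z\times\Z/g'\Z$ onto $L^{-1}\Z/\Z$, so its fibres have
$gg'/L$ elements. Hence at most $(4L\delta/g)(gg'/L)=4\delta g'$ pairs of arcs
meet, each in measure at most $2\delta'/g'$.
\end{proof}

\begin{prop}\label{p:Leb}
Let $\Theta=(\theta_1,\dots,\theta_m)$ with
$\theta_j:\Z^n\setminus\{0\}\to[0,1]$, and put $w_\bq=\prod_j\theta_j(\bq)$.
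Suppose that $w_\bq/|\bq|^m$ is non-increasing, or that it is univariable and
$n\ge2$. If $\sum w_\bq=\infty$, then $\lm^d(W(n,m;\Theta))=1$.
\end{prop}
\begin{proof}
Let $I_Q$ be the set of $\bq\in\Z_{\ge0}^n$ with $q_1\ge1$ and $|\bq|\le Q$. In
the univariable case we require in addition that $q_2=|\bq|$. We may assume that
\[S_Q:=\sum_{\bq\in I_Q}w_\bq\to\infty\qquad(Q\to\infty).\]
In the non-increasing case this holds after a permutation of the coordinates,
since $w_\bq$ does not depend on their signs. In the univariable case it holds
because $I_Q$ contains a proportion $\gg1$ of each sphere $|\bq|=k$,
$1\le k\le Q$.

In both cases, fixing $q_2,\dots,q_n$ cuts $I_Q$ into segments $1\le q_1\le B$,
along which
\[w_\bq/q_1^m=(w_\bq/|\bq|^m)\,(|\bq|/q_1)^m\]
is non-increasing. By (F3) and H\"older's inequality,
$\sum_{b\le B}\varphi(b)^m\gg\sum_{b\le B}b^m$ for all $B\ge1$. Partial
summation along each segment therefore gives
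\begin{equation}\label{eq:avg}
\sum_{\bq\in I_Q}\frac{w_\bq}{q_1^m}\,\varphi(q_1)^m\gg S_Q.
\end{equation}

Fix $0<\varepsilon\le1/2$ and $N\ge1$. For $\bx\in\T^d$, let $Z(\bx)$ count the
$\bq\in I_Q$ with $|\bq|\ge N$ and
$\bx\in\prod_jA(\bq,\varepsilon\theta_j(\bq))$. Since $g=\gcd(\bq)$ divides
$q_1$, we have $\varphi(g)/g\ge\varphi(q_1)/q_1$. So for all large $Q$,
\eqref{eq:meas}, \eqref{eq:avg} and Lemma \ref{l:overlap} yield
\[\int Z\gg\varepsilon^mS_Q,\qquad
\int Z^2\ll\varepsilon^mS_Q+(\varepsilon^mS_Q)^2\ll(\varepsilon^mS_Q)^2.\]
By the Cauchy--Schwarz inequality, $\lm^d(\{Z>0\})\ge c$, where $c>0$ depends on
neither $N$ nor $\varepsilon$. Letting $N\to\infty$, we obtain
$\lm^d(W(n,m;\varepsilon\Theta))\ge c$. Thus the nested intersection
$Y=\bigcap_{\varepsilon>0}W(n,m;\varepsilon\Theta)$, viewed in $\T^d$, has
measure at least $c$. The doubling map sends $Y$ into itself, because
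$\|2\xi\|\le2\|\xi\|$. By (F2), $Y$ has full measure, and
$Y\subset W(n,m;\Theta)$.
\end{proof}

\section{Hausdorff measure of $W(n,m;\Psi)$}\label{s:main}
Let $f$ and $\Psi$ be as in Theorem \ref{t:main}. For $\bq\ne0$ and $s>0$ put
\[E_{\bq,j}:=\{\by\in\R^n:\|\bq\by\|<\psi_j(\bq)\},\qquad
E_\bq:=\prod_{j=1}^mE_{\bq,j},\qquad P_\bq(s):=\prod_{j=1}^m\max\{r_j,s\}.\]
The sets $U_N:=\bigcup_{|\bq|\ge N}E_\bq$ are open, and
$W(n,m;\Psi)=[0,1]^d\cap\bigcap_NU_N$. Note that $t_\bq=0$ only if some $r_j$
vanishes, in which case $E_\bq$ is empty.

\begin{lem}\label{l:t}
If $t_\bq>0$, then $t_\bq=\min_{s>0}f(s)s^{-d}P_\bq(s)$, and the minimum is
attained at one of the $r_i$.
\end{lem}
\begin{proof}
The value of $h(s)=f(s)s^{-d}P_\bq(s)$ at $r_i$ is the $i$th term in
\eqref{eq:t}. The $r_i$ cut $(0,\infty)$ into intervals. On each of them $h$ is
a constant multiple of $f(s)/s^k$ for an integer $k$, so it is non-decreasing if
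$k\le d-a$ and non-increasing otherwise. On the first interval $k=d$, and on the
last $k=d-m$. Hence $h$ is smallest at some $r_i$.
\end{proof}

By the lemma, $t_\bq$ is a non-decreasing function of each $r_j$. Also, as
$\Psi$ is bounded, replacing each $\psi_j$ by $\min\{\psi_j,1\}$ changes $t_\bq$
by a bounded factor. This preserves (1), (2) and $W(n,m;\Psi)$, so from now on
we assume $\psi_j\le1$, that is, $r_j\le1/|\bq|$. We also normalise $f(1)=1$, so
that $f(s)\ge s^d$ for $s\le1$. Lemma \ref{l:t} then gives
\begin{equation}\label{eq:tlow}
t_\bq\ge r_1\cdots r_m.
\end{equation}

\subsection{Convergence part}
Let $t_\bq>0$ and let $s\le1/|\bq|$ attain the minimum in Lemma \ref{l:t}. The
set $E_{\bq,j}\cap[0,1]^n$ lies in $\ll|\bq|$ slabs of thickness $\ll r_j$, so
it is covered by $\ll|\bq|s^{-n}\max\{r_j,s\}$ balls of radius $s$. Taking
products, we cover $E_\bq\cap[0,1]^d$ by $\ll|\bq|^ms^{-d}P_\bq(s)$ balls of
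radius $s$, whose total $f$-cost is $\ll t_\bq|\bq|^m$. If the series converges,
it follows that
\[\hf\big(W(n,m;\Psi)\big)\ll\lim_{N\to\infty}\sum_{|\bq|\ge N}t_\bq|\bq|^m=0.\]

\subsection{Divergence part}\label{ss:div}
A comparison of volumes shows that $E_\bq$ is expensive to cover around any
point close to it.

\begin{lem}\label{l:vol}
Let $t_\bq>0$, $0<\rho\le1/|\bq|$ and $R=(n+1)\rho$. Suppose that
$\|\bq\bx_j\|<|\bq|\max\{r_j,\rho\}$ for all $j$. If balls $B_i$ of radii
$s_i\le R$ almost cover $E_\bq\cap B(\bx,R)$, then
\[\sum_if(s_i)\gg\rho^d\,\frac{t_\bq}{P_\bq(\rho)}.\]
\end{lem}
\begin{proof}
Put
\[v(s):=\prod_{j=1}^m\big(s^{n-1}\min\{r_j,s\}\big)
=r_1\cdots r_m\,\frac{s^d}{P_\bq(s)}.\]
Say $|q_1|=|\bq|$. A line in $\R^n$ parallel to the first axis meets $E_{\bq,j}$
in a union of intervals of radius $r_j$ whose centres are spaced $1/|\bq|$
apart. A segment of length at most $2R$ meets $\ll1$ of these intervals. So by
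Fubini's theorem and Lemma \ref{l:t},
\[\lm^d(E_\bq\cap B_i)\ll v(s_i)\le r_1\cdots r_m\,f(s_i)/t_\bq.\]

Next, let $\by\in B(\bx_j,\rho)$ have the same first coordinate as $\bx_j$. Then
\[\|\bq\by\|\le\|\bq\bx_j\|+(n-1)|\bq|\rho<|\bq|(r_j+n\rho).\]
Hence one of the intervals on the line through $\by$ comes within $n\rho$ of
$\by$, and a piece of it of length $\min\{r_j,\rho\}$ lies in $B(\bx_j,R)$. By
Fubini's theorem again,
\[\lm^d\big(E_\bq\cap B(\bx,R)\big)\ge v(\rho)
=r_1\cdots r_m\,\rho^d/P_\bq(\rho).\]
The left side is at most $\sum_i\lm^d(E_\bq\cap B_i)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: divergence part]
For each $\bq$ with $t_\bq>0$, choose $\rho_\bq\in(0,1/|\bq|]$ such that
\begin{equation}\label{eq:rho}
P_\bq(\rho_\bq)=\min\{t_\bq,|\bq|^{-m}\}.
\end{equation}
This is possible by continuity, since by \eqref{eq:tlow} the right side lies
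between $P_\bq(\min_jr_j)=r_1\cdots r_m$ and $P_\bq(1/|\bq|)=|\bq|^{-m}$. Put
$\theta_j(\bq):=|\bq|\max\{r_j,\rho_\bq\}\le1$, and put $\theta_j(\bq):=0$ if
$t_\bq=0$. Then
\[w_\bq=\prod_{j=1}^m\theta_j(\bq)=\min\{t_\bq|\bq|^m,1\},\]
so $\sum w_\bq=\infty$. The function $w_\bq/|\bq|^m=\min\{t_\bq,|\bq|^{-m}\}$ is
univariable in case (1). It is non-increasing in case (2), because each
$r_j(\bq)$ is. By Proposition \ref{p:Leb}, $W(n,m;\Theta)$ has full Lebesgue
measure.

Suppose that $\hf(W(n,m;\Psi))<\infty$. Take $N$ and $G$ from
Lemma \ref{l:baire}, and pick $\bx\in G\cap W(n,m;\Theta)$. There are infinitely
many $\bq$ with $|\bq|\ge N$ and $\|\bq\bx_j\|<\theta_j(\bq)$ for all $j$. For
these $\bq$ we have $t_\bq>0$, $E_\bq\subset U_N$ and $\rho_\bq\to0$. Apply
Lemma \ref{l:vol} with $\rho=\rho_\bq$ to the balls that Lemma \ref{l:baire}
provides for $r=(n+1)\rho_\bq$. In view of \eqref{eq:rho}, we get
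\[\rho_\bq^d\le\rho_\bq^d\,\frac{t_\bq}{P_\bq(\rho_\bq)}
\ll\sum_if(s_i)=o(\rho_\bq^d),\]
which is impossible. Therefore $\hf(W(n,m;\Psi))=\infty=\hf([0,1]^d)$.
\end{proof}

\end{document}
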